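# Flasque resolutions from a maximal torus

Claude

*Autonomous unpublished manuscript*

**Summary.** *Colliot-Thélène proved that a connected linear group $G$ over a field, assumed reductive in positive characteristic, is the quotient of a quasi-trivial group $H$ by a central flasque torus. We prove this by writing $H$ down: it is $(\tilde G\rtimes T')/\tilde T$, where $\tilde G$ is the simply connected group attached to $G$, $\tilde T$ is a maximal torus of $\tilde G$, and the torus $T'$ is given by one fibre product of lattices. The proof uses no $z$-extension, no resolution of groups of multiplicative type, no root datum and no twisting. The comparison of two such presentations is included.*

Many questions on the rational points and the Galois cohomology of a connected linear group are easier when its semisimple part is simply connected and its largest toric quotient is quasi-trivial. The following theorem of Colliot-Thélène ([CT08], 3.1 and 3.2) relates the general case to this one.

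*Let $G$ be a connected linear group over a field $k$, reductive if $\operatorname{char}k>0$. There is a central extension*
$$1\to S\to H\to G\to 1$$
*in which $S$ is a flasque torus and $H$ is an extension of a quasi-trivial torus by a simply connected group. The torus $S$ is unique up to quasi-trivial factors.*

Such an extension is called a *flasque resolution* of $G$.

Three constructions are given in [CT08]. They rest respectively on a resolution theorem for groups of multiplicative type, on $z$-extensions, and on universal torsors. González-Avilés [GA13] and Zhao [Zh22] carried the first one over to group schemes. Gille [Gi26] recently gave a fourth: he modifies the root datum of the split form of $G$, realises the new datum by a pinned group, and twists.

The purpose of this note is to give a more direct construction over a field. Suppose that $G$ is reductive. Let $\tilde G$ be the simply connected cover of its derived group, $T\subset G$ a maximal torus, and $\tilde T\subset\tilde G$ its inverse image. Then
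$$G=(\tilde G\rtimes T)/\tilde T .$$
Factor $\tilde T\to T$ as an embedding $\tilde T\to T'$ followed by a surjection $T'\to T$, and put
$$H=(\tilde G\rtimes T')/\tilde T .$$
The kernel of $H\to G$ is the kernel of $T'\to T$, and $H/\tilde G=T'/\tilde T$. A single choice of generators in a Galois module makes the former flasque and the latter quasi-trivial.

Section 0 collects the textbook facts that we use. The torus $T'$ is constructed in §1 and the group $H$ in §2. Uniqueness is proved in §3. The appendix compares the proof with the earlier ones.

The ingredients have the following sources. Lemma 1.1 is the classical argument of Endo–Miyata [EnMi75] and Colliot-Thélène–Sansuc [CTSa77]. The complex $\tilde T\to T$ is Borovoi's [Bo98], and the fibre product of lattices in Proposition 1.2 appears in [Gi26], §3.2. The action of $G$ on $\tilde G$ (see [De79], 2.0.2) and the above presentation of $G$ are classical. The idea of assembling central extensions of $G$ from data on $T$ and $\tilde G$ is found in Brylinski–Deligne [BrDe01] for extensions by $K_2$, and in Weissman ([We16], §2.2) for extensions by $\mathbf G_m$. A related extension of $G$ by $\tilde T$ occurs in [BoGA14], Lemma 3.9.

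What this note contributes is the resulting short existence proof. Section 3 follows [GA13] and is included for completeness. Gille also mentions a sketch of proof, in a 2026 manuscript of Colliot-Thélène, for the refinement in Remark 2.1.1 below. I have not seen that sketch and cannot say how far it overlaps with §2.

## §0. Notation and standard facts

Let $k$ be a field, $\bar k$ a separable closure, and $\mathfrak g=\operatorname{Gal}(\bar k/k)$. Galois modules are discrete. A *lattice* is a Galois module that is free of finite rank over $\mathbf Z$.

Kernels, intersections and inverse images are scheme-theoretic, and formulas are written for points with values in any commutative $k$-algebra. A *connected linear group* means a smooth connected affine $k$-group, **assumed reductive if $\operatorname{char}k>0$**.

**0.1** The cocharacter functor $T\mapsto T_*$ is an equivalence from $k$-tori to lattices, under which short exact sequences correspond. A torus $P$ is *quasi-trivial* if $P_*$ is a permutation lattice, that is, has a $\mathfrak g$-stable basis. A torus $S$ is *flasque* if $H^1(\mathfrak h,S_*)=0$ for every open subgroup $\mathfrak h\subset\mathfrak g$.

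For a permutation lattice one has $H^1(\mathfrak h,P_*)=0$. Indeed, by Shapiro's lemma this group is a sum of groups of continuous homomorphisms from profinite groups to $\mathbf Z$.

**0.2** Let $G$ be a connected linear group, with unipotent radical $G^u$. Put $G^{red}=G/G^u$. Let $G^{ss}$ be the derived group of $G^{red}$ and $G^{sc}$ its simply connected cover. Put $G^{tor}=G^{red}/G^{ss}$ and $G^{ssu}=\operatorname{Ker}[G\to G^{tor}]$.

A connected linear group is called *simply connected* if its reductive quotient is semisimple and simply connected. A group $H$ is *quasi-trivial* if it is an extension of a quasi-trivial torus $P$ by a simply connected group $N$. In that case $N=H^{ssu}$ and $P=H^{tor}$, because $N$ has no nontrivial homomorphism to a torus.

**0.3** A connected linear group $G$ has a maximal torus $T$ defined over $k$ ([Bor91], 18.2). There are a simply connected group $\tilde G$, a homomorphism $\rho:\tilde G\to G$, and an action $(g,x)\mapsto{}^gx$ of $G$ on $\tilde G$ by group automorphisms, with the following properties.

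(a) The kernel of $\rho$ is finite, and $G=\rho(\tilde G)\cdot T$.

(b) $\rho({}^gx)=g\rho(x)g^{-1}$ and ${}^{\rho(y)}x=yxy^{-1}$, for $g\in G$ and $x,y\in\tilde G$.

(c) $\tilde T=\rho^{-1}(T)$ is a torus, on which $T$ acts trivially.

For $G$ reductive, take $\tilde G=G^{sc}$. The groups $G$ and $\tilde G$ have the same adjoint group $G^{ad}$, which acts on both by conjugation. This gives the action and (b). The centre of a reductive group lies in each maximal torus ([SGA3], XXII, 4.1.7), which gives (a). For the same reason, the inverse image in $\tilde G$ of the maximal torus $T/Z(G)\subset G^{ad}$ is a maximal torus. This inverse image is $\tilde T$, and $T$ acts through $T/Z(G)=\tilde T/Z(\tilde G)$, whence (c).

For general $G$, the torus $T$ maps isomorphically onto a maximal torus of $G^{red}$ ([Bor91], 11.14). Take $\tilde G=G\times_{G^{red}}G^{sc}$, which is an extension of $G^{sc}$ by $G^u$, and let $\rho$ be the first projection. Let $G$ act on the first factor by conjugation and on the second through $G^{red}$. Then $\rho(\tilde G)=G^{ssu}$ and $\tilde T=T\times_{G^{red}}G^{sc}$, so (a), (b) and (c) follow from the reductive case.

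**0.4** The definition of quasi-trivial groups in 0.2 is the one in the introduction of [CT08]. Definition 2.1 of that paper asks instead that $\bar k[H]^\times/\bar k^\times$ be a permutation lattice and that $\operatorname{Pic}(H_{\bar k})=0$. We recall why the two agree, although units and Picard groups play no part below.

By Rosenlicht's lemma, $\bar k[H]^\times/\bar k^\times$ is the character group of $H^{tor}$. By [Sa81], 6.11 and 6.11.3, an exact sequence $1\to A\to B\to C\to1$ of connected linear groups gives an exact sequence
$$\operatorname{Hom}(A_{\bar k},\mathbf G_m)\to\operatorname{Pic}(C_{\bar k})\to\operatorname{Pic}(B_{\bar k})\to\operatorname{Pic}(A_{\bar k})\to0 .$$
The groups $H^{tor}_{\bar k}$ and $H^u_{\bar k}$ have trivial Picard group, and the latter has no nontrivial character. Hence $\operatorname{Pic}(H_{\bar k})\simeq\operatorname{Pic}(H^{ssu}_{\bar k})\simeq\operatorname{Pic}(H^{ss}_{\bar k})$. This group vanishes exactly when $H^{ss}$ is simply connected ([Sa81], 6.9).

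## §1. Factoring a homomorphism of tori

**Lemma 1.1** *Let $M$ be a finitely generated Galois module. There are a quasi-trivial torus $P$, a flasque torus $S$ and an exact sequence*
$$0\to S_*\to P_*\to M\to0 .$$

*Proof.* The group $\mathfrak g$ acts on $M$ through a finite quotient. So the subgroups $M^{\mathfrak h}$, for $\mathfrak h$ open in $\mathfrak g$, are finite in number, and $M$ is one of them. Choose a finite $\mathfrak g$-stable set $X\subset M$ containing generators of each of these subgroups.

Let $P_*$ be the permutation lattice with basis $(e_x)_{x\in X}$. Map it to $M$ by $e_x\mapsto x$, and let $S_*$ be the kernel. If $\mathfrak h$ fixes $x$, it fixes $e_x$. Thus $P_*^{\mathfrak h}\to M^{\mathfrak h}$ is onto for every open $\mathfrak h$, and in particular $P_*\to M$ is onto. The exact sequence
$$P_*^{\mathfrak h}\to M^{\mathfrak h}\to H^1(\mathfrak h,S_*)\to H^1(\mathfrak h,P_*)=0$$
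shows that $S$ is flasque. ∎

**Proposition 1.2** *Let $\rho:\tilde T\to T$ be a homomorphism of $k$-tori with finite kernel. There are exact sequences of $k$-tori*
$$1\to\tilde T\xrightarrow{\ i\ }T'\to P\to1,\qquad 1\to S\to T'\xrightarrow{\ q\ }T\to1$$
*with $q\circ i=\rho$, with $P$ quasi-trivial and with $S$ flasque.*

*Proof.* The map $\tilde T_*\to T_*$ is injective. Apply Lemma 1.1 to its cokernel $M$, and let $T'$ be the torus whose cocharacter lattice is
$$T'_*=T_*\times_MP_*\ \subset\ T_*\oplus P_* .$$
The projection $q_*:T'_*\to T_*$ is onto, with kernel $S_*$. The projection $T'_*\to P_*$ is onto, and its kernel is $\tilde T_*$, embedded by $i_*(\lambda)=(\rho_*\lambda,0)$. Now apply 0.1. ∎

## §2. Flasque resolutions of a connected linear group

**Theorem 2.1** *Let $G$ be a connected linear $k$-group, reductive if $\operatorname{char}k>0$. There are a flasque $k$-torus $S$, a quasi-trivial connected linear $k$-group $H$ and a central extension*
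$$1\to S\to H\to G\to1 .$$
*If $G$ is reductive, so is $H$.*

*Proof.* Take $T$, $\rho:\tilde G\to G$ and $\tilde T$ as in 0.3, and apply Proposition 1.2 to $\rho:\tilde T\to T$. Let $T'$ act on $\tilde G$ through $q$, and consider
$$f:\tilde G\rtimes T'\to G,\qquad f(x,t)=\rho(x)\,q(t).$$
This is a homomorphism by (b). It is surjective by (a), hence faithfully flat since $G$ is smooth.

Let $(x,t)\in\operatorname{Ker}f$. Then $\rho(x)\in T$, so $x\in\tilde T$, and $(x,t)$ commutes with $T'$ by (c). By (b), conjugation by $(x,t)$ on $\tilde G$ is the action of $\rho(x)q(t)=1$. Thus $\operatorname{Ker}f$ is central.

By (c), the subgroup $\tilde T\rtimes T'$ is a direct product, so
$$D=\{(x,i(x)^{-1}) : x\in\tilde T\}$$
is a subgroup of it. It lies in $\operatorname{Ker}f$ because $q\circ i=\rho$. Each $(x,t)\in\operatorname{Ker}f$ is uniquely the product of an element of $D$ and an element of $S=\operatorname{Ker}q$, namely
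$$(x,t)=(x,i(x)^{-1})\cdot(1,i(x)t).$$
Hence $\operatorname{Ker}f=D\times S$. The smooth connected affine group
$$H=(\tilde G\rtimes T')/D$$
is therefore a central extension of $G$ by $S$.

Finally, $D\cap\tilde G=\operatorname{Ker}i=1$, and the image of $D$ in $T'$ is $i(\tilde T)$. So there is an exact sequence
$$1\to\tilde G\to H\to T'/i(\tilde T)=P\to1 .$$
Thus $H$ is quasi-trivial. If $G$ is reductive, then $\tilde G$ is semisimple and $H$ is reductive. ∎

*Remark 2.1.1* The module $M=T_*/\tilde T_*$ is Borovoi's algebraic fundamental group $\pi_1(G)$. On cocharacters, the composite $S\to H\to H^{tor}=P$ is the inclusion of Lemma 1.1, whose cokernel is $M$.

An element of $\mathfrak g$ acting trivially on $M$ acts trivially on $X$. Hence $S$ and $H^{tor}$ are split by the splitting field of $\pi_1(G)$. Whether this can be arranged was asked in [CT08], Remark 6.4.1. The positive answer is proved in [Gi26], Theorem 3.4.

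*Remark 2.1.2* If $G$ is a torus, then $\tilde G=1$ and $H=P$, and we obtain the usual flasque resolution. If $G=PGL_1(A)$, with $A$ central simple of degree $n$, then $T=R_{F/k}\mathbf G_m/\mathbf G_m$ for an étale subalgebra $F\subset A$ of degree $n$, and $M=\mathbf Z/n$. The choice $X=\{1\}$ gives $T'=R_{F/k}\mathbf G_m$ and $H=GL_1(A)$.

## §3. Comparison of two flasque resolutions

The argument is that of [GA13], 3.5 and 3.6, with the unipotent radical taken into account.

**Lemma 3.1** *Let $1\to S\to E\xrightarrow{p}H\to1$ be a central extension of a quasi-trivial group by a flasque torus. Then $p$ induces an isomorphism $E^{ssu}\simeq H^{ssu}$ and a split exact sequence*
$$1\to S\to E^{tor}\to H^{tor}\to1 .$$
*Moreover $E\simeq S\times H$ as $k$-groups.*

*Proof.* The group $E$ is smooth, connected and affine, and it is reductive if $H$ is. The map $E^u\to H^u$ is onto ([Bor91], 14.11), and its kernel $E^u\cap S$ is trivial. So $E^{red}$ is a central extension of $H^{red}$ by $S$.

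It follows that $E^{ss}\to H^{ss}$ is a surjection of semisimple groups with central kernel. It is an isomorphism, since $H^{ss}$ is simply connected. Hence $E^{ssu}\simeq H^{ssu}$, and dividing by these subgroups gives the exact sequence of tori.

Take a $\mathfrak g$-stable basis of $H^{tor}_*$. A basis vector with stabiliser $\mathfrak h$ has an $\mathfrak h$-invariant lift to $E^{tor}_*$, because $H^1(\mathfrak h,S_*)=0$. Choose such a lift for one vector in each orbit, and translate it by $\mathfrak g$. This splits the sequence of tori. We obtain a homomorphism $r:E\to E^{tor}\to S$ which is the identity on $S$, and $(r,p):E\to S\times H$ is an isomorphism. ∎

**Proposition 3.2** *Let $1\to S_j\to H_j\to G\to1$, for $j=1,2$, be flasque resolutions of a connected linear group $G$. Put $P_j=H_j^{tor}$. There are:*

*(i) an isomorphism of $k$-groups $S_2\times H_1\simeq S_1\times H_2$;*

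*(ii) canonical isomorphisms $H_1^{ssu}\simeq H_2^{ssu}$ and $H_1^{ss}\simeq H_2^{ss}$;*

*(iii) an isomorphism of $k$-tori $S_2\times P_1\simeq S_1\times P_2$;*

*(iv) a canonical isomorphism $\operatorname{Coker}[S_{1*}\to P_{1*}]\simeq\operatorname{Coker}[S_{2*}\to P_{2*}]$.*

*Proof.* The group $E=H_1\times_GH_2$ is a central extension of $H_1$ by $S_2$, and also of $H_2$ by $S_1$. Apply Lemma 3.1 to both. The two sides of (i) are isomorphic to $E$, and those of (iii) to $E^{tor}$. The projections identify the groups in (ii) with $E^{ssu}$ and $E^{ss}$ respectively. They identify both modules in (iv) with $E^{tor}_*/(S_{1*}+S_{2*})$. ∎

## Appendix. Comparison with the earlier constructions

The existence proof above consists of one permutation lattice, one fibre product of lattices and one quotient of groups. It uses a maximal torus, which the constructions of [CT08] avoid. In return, it dispenses with the following steps.

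**The construction of [CT08], 3.1, also used in [GA13] and [Zh22].** One covers the radical of $G$ by a quasi-trivial torus $Q$, and shows that the kernel $N$ of $G^{sc}\times Q\to G$ is central and of multiplicative type. One then invokes a resolution $1\to N\to S\to P\to1$ from [CTSa87], (1.3.2). That result is usually deduced from Lemma 1.1 by duality, a further permutation presentation and a pushout of modules. After pushing out along $N\to S$, one must still show that an extension of $P$ by $Q$ is a torus, and that this torus is quasi-trivial. In §2, the tori $S$ and $P$ of Lemma 1.1 are already the kernel and the toric quotient of the resolution.

**The two other constructions of [CT08].** The second starts from a $z$-extension of $G$, whose existence is a theorem of the same kind as Theorem 2.1. It then needs a flasque resolution of a torus, a fibre product of groups and a splitting argument. The third (Theorem 5.4) needs a smooth compactification of $G$, the theorem of Borovoi and Kunyavskiĭ that its geometric Picard group is flasque, and the construction of a group law on a torsor.

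**The construction of [Gi26].** The lattice step is the same as ours, but it is performed for the split form of $G$. To return from lattices to groups, Gille builds a root datum and applies the existence theorem for pinned groups and their morphisms. He then checks equivariance under a group of automorphisms, reduces the structure group of the torsor defining $G$, and twists. This method works over base schemes on which $G$ may have no maximal torus. Over a field, the formula $H=(\tilde G\rtimes T')/D$ replaces all these steps.
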